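\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27truemm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}} \nc{\Z}{\mathbb{Z}} \nc{\K}{\mathbb{K}} \nc{\A}{\mathbb{A}}
\nc{\clB}{\mathcal{B}} \nc{\clC}{\mathcal{C}} \nc{\clL}{\mathcal{L}} \nc{\clW}{\mathcal{W}}
\nc{\gl}{\mathfrak{gl}} \nc{\so}{\mathfrak{so}}
\nc{\U}{\mathbf{U}} \nc{\Ui}{\mathbf{U}^{\imath}}
\nc{\AI}{\mathrm{AI}} \nc{\Par}{\mathrm{Par}} \nc{\SST}{\mathrm{SST}}
\nc{\ST}{\mathrm{SST}^{\mathrm{spin}}} \nc{\Ps}{P^{\mathrm{spin}}}
\nc{\ch}{\operatorname{ch}} \nc{\wt}{\operatorname{wt}} \nc{\sgn}{\operatorname{sgn}}
\nc{\vep}{\varepsilon} \nc{\vphi}{\varphi} \nc{\lm}{\lambda}
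\nc{\hf}{\tfrac12} \nc{\ol}{\overline}
\nc{\Btil}{\widetilde{B}} \nc{\Etil}{\widetilde{E}} \nc{\Ftil}{\widetilde{F}}
\nc{\Xtil}{\widetilde{X}} \nc{\Ytil}{\widetilde{Y}} \nc{\Vh}{\widehat{V}}

\title[Tableau crystals for spin representations]{Tableau crystals of type AI for spin representations of the special orthogonal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watanabe's $\AI$-tableaux form connected crystals which model the irreducible $\so_n$-modules of integer highest weight. We extend this theorem to all dominant weights. For half-integer weights his operators no longer move the tableaux, and we introduce new ones attached to the edges of the Dynkin diagram. The resulting crystals are connected, compute the irreducible characters, and are the limits at $q=\infty$ of irreducible modules over the $\imath$quantum group of type $\AI$. They also describe the nonclassical modules, so that all finite-dimensional irreducible modules are now covered. We deduce a tensor product rule, a Robinson--Schensted type correspondence and a branching rule.
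\end{abstract}

\maketitle

\section{Introduction}
A tableau model is most useful when it records more than characters. The basic example is the set $\SST_n(\lm)$ of semistandard tableaux of shape $\lm$ with entries at most $n$. Its weight generating function is the character of the irreducible $\gl_n$-module $V^{\gl}(\lm)$. It is also a connected crystal, with structure maps $\Etil_i,\Ftil_i,\vep_i,\vphi_i$, and this makes tensor products and restrictions computable.

Watanabe \cite{W23b} found such a model for $\so_n$ which is compatible with the embedding $\so_n\subset\gl_n$. Put $m:=\lfloor n/2\rfloor$, and let $\Par_m$ be the set of partitions with at most $m$ parts. For $\rho\in\Par_m$ he defined a subset $\SST_n^{\AI}(\rho)\subset\SST_n(\rho)$ with operators $\Btil_i$ and functions $\deg_i$. His main theorem \cite[Theorem 3.3.6]{W23b} states that this set is connected and that
$$
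\frac1{2^m}\sum_{T\in\SST_n^{\AI}(\rho)}\ \prod_{i=1}^m\bigl(y_i^{\deg_{2i-1}(T)}+y_i^{-\deg_{2i-1}(T)}\bigr)
$$
is the character of the irreducible $\so_n$-module of highest weight $\rho$ (of a sum of two irreducible modules if $\ell(\rho)=n/2$). The structure is the limit at $q=\infty$ of a module over the $\imath$quantum group $\Ui$ of type $\AI$ \cite{W23a}. Both papers assume that the highest weight has integer coordinates. This excludes two of the three kinds of finite-dimensional irreducible $\Ui$-modules \cite{IK05}: the $q$-analogues $V_q(\nu)$ of the $\so_n$-modules $V(\nu)$ of half-integer highest weight, and the nonclassical modules.

Our purpose is to remove this assumption. Let $\nu\in(\hf+\Z)^m$ be dominant, and let $\rho:=(|\nu_1|-\hf,\dots,|\nu_m|-\hf)\in\Par_m$ be the \emph{partition of $\nu$}. Set
\begin{align*}
\ST_n(\rho)&:=\{T\in\SST_n(\rho)\mid T(i,1)\ge 2i\text{ for }1\le i\le\ell(\rho)\},\\
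\Sigma(\nu)&:=\begin{cases}\{\pm1\}^m&\text{if $n$ is odd},\\ \{s\in\{\pm1\}^m\mid s_1\cdots s_m=\sgn\nu_m\}&\text{if $n$ is even}.\end{cases}
\end{align*}
The weight of a pair $(s,T)$ is
\begin{equation}\label{eq:wt}
\wt(s,T):=\Bigl(s_i\,(-1)^{\vphi_{2i-1}(T)}\bigl(\vep_{2i-1}(T)+\hf\bigr)\Bigr)_{1\le i\le m}.
\end{equation}
Finally, call an arrow of colour $i$ in a $\gl_n$-crystal graph a \emph{link} if $\vep_{i-1}$ or $\vep_{i+1}$ takes different values at its two ends.

\begin{Thm}\label{main}
Let $n\ge3$, and let $\nu$ be a half-integer dominant weight of $\so_n$ with partition $\rho$.
\begin{enumerate}
\item $\displaystyle \ch V(\nu)=\sum_{s\in\Sigma(\nu)}\ \sum_{T\in\ST_n(\rho)}\mathbf{y}^{\wt(s,T)}$.
\item The links of any $\gl_n$-crystal define operators $\Xtil_j,\Ytil_j$ $(1\le j\le n-2)$. For these operators $\ST_n(\rho)$ is a connected component of $\SST_n(\rho)$. Every component of every $\SST_n(\lm)$ is isomorphic to $\ST_n(\sigma)$ for a unique $\sigma\in\Par_m$.
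\item The limit of $V_q(\nu)$ at $q=\infty$ has the orthonormal weight basis $\Sigma(\nu)\times\ST_n(\rho)$, with weights \eqref{eq:wt}. The Kashiwara type operators of Subsection \ref{ss:iqg} send a basis vector to zero or, up to sign, to a basis vector, and they induce $\Xtil_j,\Ytil_j$ on tableaux. The limit is irreducible under these operators.
\end{enumerate}
Moreover, the limit of every nonclassical irreducible module is a sum of lines, indexed by some $\ST_n(\sigma)$ and moved according to $\Xtil_j,\Ytil_j$.
\end{Thm}

New operators are needed here. For half-integer weights the operators $\Btil_i$ still exist, but they fix the tableau and act only on $s$ (Remark \ref{rem:nogo}). Whereas $\Btil_i$ comes from a subalgebra $\so_2$, our operators come from subalgebras $\so_3$. We do not reprove the integer case.

We now compare Theorem \ref{main} with earlier work. Tableau formulas for spin characters are well known \cite{KES83,Pr94}, and the set $\ST_n(\rho)$ itself is not new. It encodes the orthogonal Gelfand--Tsetlin patterns with positive half-integer entries, which index the bases of nonclassical modules in \cite{IK05}. For odd $n$ it is a relabelling of King's symplectic tableaux \cite{Ki76}. Such flag conditions occur together with type A crystals in the branching rules of Kwon \cite{Kw18} and in the work of Lecouvey and Lenart \cite{LL20}. Kashiwara--Nakashima tableaux \cite{KN94} form crystals for all dominant weights, but for $U_q(\so_n)$, which does not quantize the embedding into $\gl_n$. Watanabe's recent bijection \cite{W26} between those tableaux and Gelfand--Tsetlin patterns uses other symmetric pairs, and again requires integer weights. To our knowledge, the formula with the weight \eqref{eq:wt}, the decomposition of $\gl_n$-crystals by links, and its interpretation at $q=\infty$ are new.

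Several ideas are borrowed. The reduction of the first column and the use of singular elements follow \cite{W23a,W23b}. The type B crystal on tuples of columns is that of Kwon's spinor model \cite{Kw18}. Theorem \ref{thm:duality} is a combinatorial counterpart of Wenzl's spin duality \cite{We20b}, where the passage between classical and nonclassical modules through $q\mapsto-q$ also appears.

Section \ref{sec:comb} contains the combinatorics and proves part (2) of Theorem \ref{main}. Section \ref{sec:rep} proves the other assertions. In Section \ref{sec:RS} we decompose $V(\nu)\otimes V^{\gl}(\lm)$, derive an insertion scheme, and restrict to block diagonal subalgebras.

\subsection*{Notation}
For $a,b\in\Z$ we write $[a,b]:=\{c\in\Z\mid a\le c\le b\}$. The size, length and transpose of a partition $\rho$ are $|\rho|$, $\ell(\rho)$ and $\rho'$. The Cartan matrix of type $A_{n-1}$ is $(a_{ik})$. We assume $n\ge3$, although Section \ref{sec:comb} and Subsection \ref{ss:char} remain valid for $n=1,2$, where there are no links.

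\section{Combinatorics}\label{sec:comb}
Here we turn every $\gl_n$-crystal into a spin $\AI$-crystal and classify the connected components.

\subsection{Tableaux and $\gl$-crystals}
Our conventions are those of \cite{BS17,W23b}. Let $\clW$ be the set of words in the letters $[1,n]$. Given $i\in[1,n-1]$, regard each $i+1$ in a word as an opening bracket and each $i$ as a closing bracket. The unmatched letters form a subword $i^{\vphi_i}(i+1)^{\vep_i}$. The operator $\Etil_i$ changes its leftmost $i+1$ into $i$, and $\Ftil_i$ changes its rightmost $i$ into $i+1$. The result is $0$ if there is no such letter.

A tableau is identified with its column word, in which the columns are read upwards, starting from the left. Then $\SST_n(\lm)$ is a connected component of $\clW$, and Schensted's symbol $P$ maps each component of $\clW$ isomorphically onto some $\SST_n(\lm)$. By a \emph{$\gl$-crystal} we mean a disjoint union of copies of such components. The tensor product is concatenation. Thus
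\begin{equation}\label{eq:eps}
\vep_i(b\otimes b')=\max\{\vep_i(b)-\vphi_i(b'),0\}+\vep_i(b').
\end{equation}
The operator $\Etil_i$ acts on the first factor if $\vep_i(b)>\vphi_i(b')$, and $\Ftil_i$ does so if $\vep_i(b)\ge\vphi_i(b')$. Otherwise they act on the second factor. We use two of Stembridge's axioms \cite[Chapter 4]{BS17} and an immediate consequence of semistandardness.
\begin{enumerate}
\item[(G1)] If $|i-k|>1$, then $\Etil_i,\Ftil_i$ preserve $\vep_k,\vphi_k$ and commute with $\Etil_k,\Ftil_k$.
\item[(G2)] If $|i-k|=1$ and $\Etil_ib\ne0$, then $\vep_k(\Etil_ib)-\vep_k(b)\in\{0,1\}$.
\item[(G3)] If all letters $k$ of a tableau lie in row $i$, then each letter $k+1$ in the first $i$ rows is to the right of all of them, and hence is unmatched.
\end{enumerate}

\subsection{Spin $\AI$-crystals}
\begin{defi}
A \emph{spin $\AI$-crystal} is a set $\clB$ with maps $\vep_i:\clB\to\Z_{\ge0}$ for $i\in[1,n-1]$ and, for each $j\in[1,n-2]$, a partition of $\clB$ into sequences $(b_0,\dots,b_l)$, called \emph{$j$-chains}, such that
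\begin{equation}\label{eq:chain}
\vep_j(b_k)=l-k,\qquad \vep_{j+1}(b_k)=k.
\end{equation}
We put $\Xtil_jb_k:=b_{k-1}$ and $\Ytil_jb_k:=b_{k+1}$, where $b_{-1}=b_{l+1}=0$, and $\deg_i:=\vep_i+\hf$. An isomorphism is a bijection preserving the maps $\vep_i$ and the chains. A \emph{subcrystal} is a subset that is a union of $j$-chains for every $j$. The minimal nonempty subcrystals are the \emph{connected components}.
\end{defi}

In a $\gl$-crystal, a \emph{$j$-link} is an arrow of colour $j$ along which $\vep_{j+1}$ changes, or an arrow of colour $j+1$ along which $\vep_j$ changes. By (G2), its ends can be written as $b$ and $b'\in\{\Etil_jb,\Ftil_{j+1}b\}$, where passing from $b$ to $b'$ adds $(-1,1)$ to $(\vep_j,\vep_{j+1})$. We then write $b\leadsto b'$.

\begin{prop}\label{prop:chains}
Let $\clB$ be a $\gl$-crystal and $j\in[1,n-2]$.
\begin{enumerate}
\item The components of the graph of $j$-links are paths $b_0\leadsto\cdots\leadsto b_l$ satisfying \eqref{eq:chain}. Taking them as $j$-chains makes $\clB$ a spin $\AI$-crystal.
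\item If $C=(b_0,\dots,b_l)$ is a $j$-chain, then $C\otimes\SST_n(1)$ is the union of the $j$-chains
\begin{align*}
C^+&=\bigl(b_0\otimes(j+1),\ b_0\otimes(j+2),\ b_1\otimes(j+2),\dots,b_l\otimes(j+2)\bigr),\\
C^0&=\bigl(b_1\otimes(j+1),\dots,b_l\otimes(j+1),\ b_l\otimes j\bigr),\\
C^-&=\bigl(b_0\otimes j,\dots,b_{l-1}\otimes j\bigr)\qquad(\text{absent if }l=0),
\end{align*}
and $(b_0\otimes x,\dots,b_l\otimes x)$ for $x\notin[j,j+2]$.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to prove (1) for words, and it is clear for the empty word. We therefore assume (1) for $\clB$, and show that the sequences in (2) are the components of the graph of $j$-links in $\clB\otimes\SST_n(1)$. Both assertions then follow by induction on the length of words.

By \eqref{eq:eps}, the sequences satisfy \eqref{eq:chain}, and $\vep_j+\vep_{j+1}$ equals $l+1$, $l$, $l-1$ on $C^+,C^0,C^-$. Since $\vep_i(b\otimes x)$ depends only on $\vep_i(b)$ and $x$, a $j$-link that changes the first factor comes from a $j$-link of $\clB$. Hence no $j$-link leaves $C\otimes\SST_n(1)$. A $j$-link preserves $\vep_j+\vep_{j+1}$ and involves only letters in $[j,j+2]$. So it stays inside one sequence, where it can only join consecutive terms.

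Conversely, consecutive terms are joined by an arrow, which is then a $j$-link. Indeed, $\vep_{j+1}(b_0)=0=\vep_j(b_l)$ gives
$$
\Ftil_{j+1}(b_0\otimes(j+1))=b_0\otimes(j+2),\qquad \Etil_j(b_l\otimes(j+1))=b_l\otimes j.
$$
Every other consecutive pair is $b_k\otimes x$, $b_{k+1}\otimes x$, with $k\le l-2$ if $x=j$ and $k\ge1$ if $x=j+1$. Then $\vep_j(b_k)>\vphi_j(x)$ and $\vep_{j+1}(b_k)\ge\vphi_{j+1}(x)$. So both $\Etil_j$ and $\Ftil_{j+1}$ act on the first factor, and one of them sends $b_k$ to $b_{k+1}$.
\end{proof}

From now on the words subcrystal, isomorphism and component refer to this structure, unless prefixed by $\gl$.

\begin{cor}\label{cor:tensor}
Let $\psi:\clC\to\clC'$ be an isomorphism between subcrystals of $\gl$-crystals, and let $\clB$ be a $\gl$-crystal. Then $\clC\otimes\clB$ and $\clC'\otimes\clB$ are subcrystals, and $\psi\otimes1$ is an isomorphism between them.
\end{cor}

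\begin{proof}
For $\clB=\SST_n(1)$ this follows from \eqref{eq:eps} and Proposition \ref{prop:chains}(2). Iteration gives the case $\clB=\clW$. Links keep the second factor in its $\gl$-component, which gives the general case.
\end{proof}

\subsection{Column reduction}
Let $\Lambda:=\bigsqcup_{k=0}^n\SST_n(1^k)$. We write a column $c\in\Lambda$ as a binary string $c_1\cdots c_n$, where $c_k=1$ if the letter $k$ occurs. Regard each digit $0$ as an opening bracket and each digit $1$ as a closing bracket. Let $R$ change the rightmost unmatched $1$ into $0$. Its domain $\Lambda^1$ consists of the columns with an unmatched $1$. It does not alter the matched pairs, and it is a bijection onto the set $\Lambda^0$ of columns with an unmatched $0$. The inverse changes the leftmost unmatched $0$.

\begin{lem}\label{lem:R}
The sets $\Lambda^1,\Lambda^0$ are subcrystals of $\Lambda$, and $R$ is an isomorphism.
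\end{lem}

\begin{proof}
We have $\vep_i(c)=1$ if $c_ic_{i+1}=01$, that is, if positions $i,i+1$ are matched with each other. Otherwise $\vep_i(c)=0$. So $R$ preserves $\vep_i$. In positions $j,j+1,j+2$, the $j$-links are the Knuth moves $010\leadsto001$ and $011\leadsto101$. Both have the form $01x\leadsto x01$. Moving an adjacent pair $01$ does not affect the matching of the other digits, and the lemma follows.
\end{proof}

\subsection{Spin $\AI$-tableaux}
We call the elements of $\ST_n(\rho)$ \emph{spin $\AI$-tableaux}. A tableau $T$ is of this kind if and only if, for every $k$, its first column has at most $k/2$ entries in $[1,k]$. Equivalently, its first column is not in $\Lambda^1$. For any other tableau $T$, with columns $c^1,\dots,c^r$, put
$$
R_1(T):=P(Rc^1\otimes c^2\otimes\cdots\otimes c^r).
$$
This tableau has one box fewer than $T$. Starting from any tableau $T$ and applying $R_1$ as long as possible, we thus reach a spin $\AI$-tableau $\Ps(T)$.

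\begin{prop}\label{prop:P}
The set $\ST_n(\rho)$ is a subcrystal of $\SST_n(\rho)$. For every tableau $T$, the map $\Ps$ is an isomorphism from the component of $T$ onto that of $\Ps(T)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:R} and Corollary \ref{cor:tensor}, the set $\Lambda^1\otimes\Lambda^{\otimes(r-1)}$ is a subcrystal of $\Lambda^{\otimes r}$, hence so is its complement. This proves the first assertion. Moreover, $R\otimes1$ maps components isomorphically onto components. So does $P$, hence so does $R_1$, and we iterate.
\end{proof}

\begin{defi}
An element $b$ of a spin $\AI$-crystal is \emph{singular} if
\begin{enumerate}
\item[(S1)] $\vep_{2i}(b)=0$ for all $i\ge1$ with $2i<n$;
\item[(S2)] $\vep_{2i+1}\bigl(\Ytil_{2i-1}^{\,\vep_{2i-1}(b)}b\bigr)=0$ for all $i\ge1$ with $2i+1<n$.
\end{enumerate}
Its \emph{type} is $(\vep_1(b),\vep_3(b),\dots,\vep_{2m-1}(b))$.
\end{defi}

Let $T_\rho\in\ST_n(\rho)$ be the tableau whose row $i$ is filled with the letter $2i$.

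\begin{lem}\label{lem:sing}
The only singular element of $\ST_n(\rho)$ is $T_\rho$. Its type is $\rho$.
\end{lem}

\begin{proof}
Let $T\in\ST_n(\rho)$. Say that $T$ is $i$-good if each of its letters in $[1,2i]$ is an even letter $2k$ lying in row $k$. Every $T$ is $1$-good.

Suppose that $T$ is $i$-good and $2i<n$. The letters $2i+1$ lie in the first $i$ rows, so they are unmatched by (G3). Thus (S1) holds for $i$ if and only if $2i+1$ does not occur.

Assume this, and let $2i+1<n$. In a tableau without the letter $2i-1$, the function $\vep_{2i-1}$ counts the letters $2i$, so each arrow of colour $2i$ is a $(2i-1)$-link. Hence $T':=\Ytil_{2i-1}^{\,\vep_{2i-1}(T)}T$ is obtained by replacing every $2i$ by $2i+1$. The letters $2i+2$ of $T'$ lie in the first $i+1$ rows. One in row $i+1$ has $2i+1$ directly above it and is matched. One in a higher row is unmatched by (G3). So (S2) holds for $i$ if and only if $T$ is $(i+1)$-good.

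By induction, $T$ is singular exactly when $T=T_\rho$. As $T_\rho$ has no odd letters, $\vep_{2i-1}(T_\rho)=\rho_i$.
\end{proof}

\begin{theo}\label{thm:conn}
The crystal $\ST_n(\rho)$ is connected for every $\rho\in\Par_m$. Every component of a $\gl$-crystal contains exactly one singular element, and is isomorphic to $\ST_n(\sigma)$, where $\sigma$ is the type of that element.
\end{theo}

\begin{proof}
The second assertion follows from the first, Proposition \ref{prop:P} and Lemma \ref{lem:sing}. We prove the first by induction on $n$. For $n=2$ the set has one element.

Let $n\ge3$, $p:=\lfloor(n-1)/2\rfloor$ and $\bar\rho:=(\rho_1,\dots,\rho_p)$. For $T\in\ST_n(\rho)$, let $\mu(T)\subset\bar\rho$ be the shape occupied by the letters less than $n$. Erasing the letters $n$ identifies each nonempty fibre $\{T\mid\mu(T)=\mu\}$ with $\ST_{n-1}(\mu)$, compatibly with the $j$-links for $j\le n-3$. So each fibre lies in one component. It remains to link each fibre with $\mu\ne\bar\rho$ to a fibre with larger $\mu$.

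Choose $T$ in the fibre by filling row $i$ of $\mu$ with $2i$ for $i<p$, and row $p$ with $n-1$. As $\mu\ne\bar\rho$, there is a letter $n$ in the first $p$ rows. Hence $\Etil_{n-1}T\ne0$ by (G3). Since $2(p-1)<n-2$, the letter $n-2$ does not occur. Therefore $\Etil_{n-1}$ increases $\vep_{n-2}$, and we have found a link. Its other end lies in $\ST_n(\rho)$ by Proposition \ref{prop:P}, and has one letter $n$ fewer.
\end{proof}

This proves Theorem \ref{main}(2). Since $R_1$ removes a box, we also obtain the following.

\begin{cor}\label{cor:tri}
For $\rho\in\Par_m$, each component of $\SST_n(\rho)$ other than $\ST_n(\rho)$ is isomorphic to some $\ST_n(\sigma)$ with $|\sigma|<|\rho|$.
\end{cor}

\subsection{Duality with crystals of type B}
Consider $\so_{2r+1}$ with simple roots $\delta_1$ and $\delta_{a+1}-\delta_a$ $(1\le a<r)$, and crystal operators $e_a,f_a$ $(0\le a<r)$. Its spinor crystal is $\{0,1\}^r$, where $x$ has weight $\sum_a(\hf-x_a)\delta_a$. The operator $e_0$ changes $x_1$ from $1$ to $0$, and for $a\ge1$ the operator $e_a$ changes $x_ax_{a+1}$ from $01$ to $10$.

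We identify $\Lambda^{\otimes r}$ with the $n$-th tensor power of this crystal, the $k$-th factor of $c^1\otimes\cdots\otimes c^r$ being $(c^1_k,\dots,c^r_k)$. Here we use Kashiwara's convention: factors admitting $f_a$ are opening brackets, factors admitting $e_a$ are closing brackets, and $e_a$ acts at the rightmost unmatched closing bracket. As an $\so_{2r+1}$-crystal, $\Lambda^{\otimes r}$ is then a disjoint union of highest weight crystals $\clB_r(\eta)$ \cite{Ka91}.

We have $e_0=R\otimes1$. For $a\ge1$, the operator $e_a$ is the jeu de taquin move from column $a+1$ to column $a$. The two type A crystal structures on binary matrices commute \cite{vL06}; that is, the domain and image of $e_a$ are $\gl$-subcrystals, and $e_a$ is an isomorphism of $\gl$-crystals between them.

\begin{theo}\label{thm:duality}
Put $\hat\rho:=\sum_{a=1}^r(\frac n2-\rho'_a)\delta_a$. There is a bijection
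$$
\Lambda^{\otimes r}\simeq\bigsqcup_{\rho\in\Par_m,\ \rho_1\le r}\ST_n(\rho)\times\clB_r(\hat\rho)
$$
under which the spin $\AI$-crystal structure is that of the first factor and the $\so_{2r+1}$-crystal structure is that of the second.
\end{theo}

\begin{proof}
For $a\ge1$, an element is killed by $e_a$ if and only if, for each $k$, column $a$ has at least as many entries in $[1,k]$ as column $a+1$. So the elements killed by $e_1,\dots,e_{r-1}$ are the semistandard tableaux, padded with empty columns. Those also killed by $e_0$ are the spin $\AI$-tableaux, and the ones of shape $\rho$ have weight $\hat\rho$. This gives the bijection as one of $\so_{2r+1}$-crystals. Each $f_a$ is an isomorphism between spin $\AI$-subcrystals: for $a\ge1$ by the result just quoted, and for $a=0$ by Lemma \ref{lem:R} and Corollary \ref{cor:tensor}. This gives the remaining assertion.
\end{proof}

\subsection{Low rank examples}
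We separate the rows of a tableau by a slash. For $n=3$, the crystal $\SST_3(2,1)$ has four components:
$$
11/2,\qquad 12/2\leadsto13/2,\qquad 12/3\leadsto11/3,\qquad 22/3\leadsto23/3\leadsto13/3.
$$
The map $\Ps$ sends the last one to $22\leadsto23\leadsto33$. They match the decomposition $V(\hf)\otimes V^{\gl}(2,1)\simeq V(\hf)\oplus V(\frac32)^{\oplus2}\oplus V(\frac52)$.

For $n=4$ and $\nu=(\frac32,\hf)$, the tableaux are the single boxes $2,3,4$, and $\Sigma(\nu)=\{\pm(1,1)\}$. Formula \eqref{eq:wt} gives $\pm(\frac32,\hf)$, $\pm(\hf,-\hf)$, $\pm(\hf,\frac32)$, the six weights of $V(\nu)$.

\section{Representation theoretic interpretation}\label{sec:rep}
We first compute characters, which needs no further input from quantum groups. We then identify our crystals with limits of $\Ui$-modules.

\subsection{The character of $\ST_n(\rho)$}\label{ss:char}
For $\rho\in\Par_m$, let $\Vh_n(\rho)$ be the sum of the $V(\nu)$ over the half-integer dominant weights with partition $\rho$. There is one such weight if $n$ is odd. If $n$ is even there are two, $\nu^+$ and $\nu^-$, named by the sign of the last coordinate. For a finite spin $\AI$-crystal $\clC$, put
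$$
\ch_{\AI}\clC:=\sum_{b\in\clC}\prod_{i=1}^m\bigl(y_i^{\deg_{2i-1}(b)}+y_i^{-\deg_{2i-1}(b)}\bigr),\qquad D(\mathbf y):=\prod_i(y_i^{1/2}+y_i^{-1/2}).
$$
For a finite $\gl$-crystal $\clB$, let $\ch_{\so}\clB$ be its character evaluated at $(y_1,y_1^{-1},\dots,y_m,y_m^{-1})$, followed by $1$ if $n$ is odd. This is the $\so_n$-character of the corresponding $\gl_n$-module.

\begin{lem}\label{lem:char}
For a finite $\gl$-crystal $\clB$ we have $\ch_{\AI}\clB=D(\mathbf y)\ch_{\so}\clB$.
\end{lem}

\begin{proof}
By (G1), $\clB$ is a disjoint union of products of strings of the colours $1,3,\dots,2m-1$. For one string with $N+1$ elements, the assertion is
$$
\sum_{k=0}^N(y^{k+1/2}+y^{-k-1/2})=(y^{1/2}+y^{-1/2})(y^N+y^{N-2}+\dots+y^{-N}).
$$
\end{proof}

We recall the classical determinantal argument for dual Cauchy identities. Let $p=(p_l)_{l\ge0}$ be monic polynomials with $\deg p_l=l$, and put
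$$
p_l^*(t):=(-1)^lp_l(-t),\qquad s^p_\rho(v_1,\dots,v_m):=\frac{\det\bigl(p_{\rho_k+m-k}(v_i)\bigr)}{\prod_{i<k}(v_i-v_k)}.
$$
With $\tilde\rho:=(m-\rho'_r,\dots,m-\rho'_1)$ we have
\begin{equation}\label{eq:cauchy}
\prod_{i=1}^m\prod_{a=1}^r(v_i+u_a)=\sum_{\rho\in\Par_m,\ \rho_1\le r}s^p_\rho(v_1,\dots,v_m)\,s^{p^*}_{\tilde\rho}(u_1,\dots,u_r).
\end{equation}
Indeed, take the Vandermonde determinant $\det(p_{m+r-l}(t_k))$ at $t=(v,-u)$ and expand it along the first $m$ rows. This gives \eqref{eq:cauchy} up to a sign in each term, and the signs do not depend on $p$. For $p_l=t^l$, the dual Cauchy identity \cite[I.4]{Ma95} shows that they are all positive.

\begin{theo}\label{thm:char}
We have $\ch_{\AI}\ST_n(\rho)=\ch\Vh_n(\rho)$ for all $\rho\in\Par_m$, and Theorem \ref{main}(1) holds.
\end{theo}

\begin{proof}
Take $r\ge\rho_1$, and put $z_a:=e^{\delta_a}$, $u_a:=z_a+z_a^{-1}$, $v_i:=y_i+y_i^{-1}$. We have
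$$
\sum_{k=0}^n z_a^{n/2-k}\ch_{\so}\SST_n(1^k)=(z_a^{1/2}+z_a^{-1/2})^{n-2m}\prod_i(v_i+u_a).
$$
Apply Lemma \ref{lem:char} to $\Lambda^{\otimes r}$, recording the column lengths by the variables $z_a$. Theorem \ref{thm:duality} gives
\begin{equation}\label{eq:double}
\sum_{\sigma}\ch_{\AI}\ST_n(\sigma)\cdot\ch\clB_r(\hat\sigma)=D(\mathbf y)\,D(\mathbf z)^{n-2m}\prod_{i,a}(v_i+u_a).
\end{equation}
Define $p_l$ by
$$
p_l(y+y^{-1})=\frac{y^{l+1}-y^{-l-1}}{y-y^{-1}}\quad(n\text{ odd}),\qquad p_l(y+y^{-1})=\frac{y^{l+1/2}+y^{-l-1/2}}{y^{1/2}+y^{-1/2}}\quad(n\text{ even}).
$$
Then $p^*=p$ for odd $n$, and $p_l^*(z+z^{-1})=(z^{l+1/2}-z^{-l-1/2})/(z^{1/2}-z^{-1/2})$ for even $n$. In both cases Weyl's character formula reads
$$
\ch\Vh_n(\sigma)=D(\mathbf y)\,s^p_\sigma(v),\qquad \ch\clB_r(\hat\sigma)=D(\mathbf z)^{n-2m}s^{p^*}_{\tilde\sigma}(u).
$$
By \eqref{eq:cauchy}, the right side of \eqref{eq:double} is $\sum_\sigma\ch\Vh_n(\sigma)\ch\clB_r(\hat\sigma)$. The characters $\ch\clB_r(\hat\sigma)$ are linearly independent, so the first assertion follows.

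It says that $\ch\Vh_n(\rho)$ is the sum of $\mathbf y^{\wt(s,T)}$ over all $s\in\{\pm1\}^m$ and $T\in\ST_n(\rho)$. For odd $n$ we are done. Let $n$ be even. The coordinate sums of the weights of $V(\nu^+)$ are congruent to $|\rho|+\frac m2$ modulo $2$, and those of $V(\nu^-)$ to $|\rho|+\frac m2-1$. Now
$$
s_i(-1)^{\vphi}(\vep+\hf)\equiv\tfrac{s_i}2+\vep+\vphi,\qquad \sum_i\bigl(\vep_{2i-1}(T)+\vphi_{2i-1}(T)\bigr)\equiv|\rho|\pmod 2.
$$
So the coordinate sum of $\wt(s,T)$ is congruent to $|\rho|+\frac m2-\#\{i\mid s_i=-1\}$. Hence $(s,T)$ contributes to $V(\nu^\pm)$ exactly when $s_1\cdots s_m=\pm1$.
\end{proof}

\subsection{The $\imath$quantum group of type AI at $q=\infty$}\label{ss:iqg}
Let $\K$ be the field of complex Puiseux series in $q^{-1}$. Let $\A$ be the local ring of series without positive powers of $q$, with maximal ideal $\mathfrak m$. Put $[\mu]:=(q^\mu-q^{-\mu})/(q-q^{-1})$. The series with real coefficients form a real closed field, ordered by the sign of the leading coefficient. So the spectral theorem and the polar decomposition hold in any finite-dimensional $\K$-space $M$ with a positive definite Hermitian form. The \emph{limit} of $M$ is
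$$
\ol M:=\clL/\mathfrak m\clL,\qquad \clL:=\{v\in M\mid(v,v)\in\A\}.
$$
Any orthonormal basis of $M$ is an $\A$-basis of $\clL$. Hence $\ol M$ is a complex Hermitian space of the same dimension, and limits respect subspaces, orthogonal sums and tensor products. Partial isometries, in particular orthogonal projections, induce operators on $\ol M$.

The algebra $\Ui$ \cite{GK91,Le99} is the subalgebra of $\U=U_q(\gl_n)$ generated by $B_i=F_i+q^{-1}E_iK_i^{-1}$, $i\in[1,n-1]$. It has the defining relations
\begin{equation}\label{eq:serre}
B_iB_k=B_kB_i\ \ (|i-k|>1),\qquad B_i^2B_k-[2]B_iB_kB_i+B_kB_i^2=B_k\ \ (|i-k|=1).
\end{equation}
We use the coproduct $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$, $\Delta(F_i)=1\otimes F_i+F_i\otimes K_i^{-1}$, so that $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i$. We quote two results.

\begin{enumerate}
\item[(Q1)] \cite{Ka91} Let $V$ be the vector representation of $\U$, with orthonormal basis $v_1,\dots,v_n$. The limit of $V^{\otimes d}$ has the words of length $d$ as a basis. For $|\lm|=d$, there is an irreducible submodule $V^{\gl}_q(\lm)\subset V^{\otimes d}$ with limit $\C\,\SST_n(\lm)$.
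\item[(Q2)] \cite{IK05,We20a}, see also \cite{W21}. On a finite-dimensional irreducible $\Ui$-module the $B_i$ are diagonalizable, and there are two possibilities. The \emph{classical} modules $V_q(\nu)$ are indexed by the dominant weights of $\so_n$. On them the eigenvalues are $[\mu]$ with $\mu\in\nu_1+\Z$, and the joint eigenspace of $B_1,B_3,\dots,B_{2m-1}$ for $[\xi_1],\dots,[\xi_m]$ has dimension $\dim V(\nu)_\xi$. On the \emph{nonclassical} modules the eigenvalues are $\pm\sqrt{-1}\,(q^\mu+q^{-\mu})/(q-q^{-1})$ with $\mu\in\hf+\Z$.
\end{enumerate}
The classification is stated for complex $q$ not a root of unity. It applies here because $\K$ is abstractly isomorphic to $\C$.

Call a finite-dimensional $\Ui$-module $M$ \emph{half-integral} if each $B_i$ is diagonalizable with eigenvalues $[\mu]$, $\mu\in\hf+\Z$. Define $H_i$ to be $\mu$ on the $[\mu]$-eigenspace of $B_i$, and put
$$
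\Btil_i:=\sgn H_i,\qquad \Gamma_i:=(-1)^{H_i-1/2}.
$$
Weights are the joint eigenvalues of $H_1,H_3,\dots,H_{2m-1}$. If $H_iv=\mu v$ and $|i-k|=1$, then \eqref{eq:serre} gives $(B_i-[\mu+1])(B_i-[\mu-1])B_kv=0$. Thus $B_k$ shifts the eigenvalues of $H_i$ by $\pm1$, and for all $i,k$ we have
\begin{equation}\label{eq:gamma}
\Gamma_iB_k=(-1)^{a_{ik}}B_k\Gamma_i.
\end{equation}

Suppose that $M$ is also \emph{unitary}, that is, the $B_i$ are self-adjoint for a given positive definite form. Then $M$ is an orthogonal sum of irreducible modules, on each of which such a form is unique up to a positive scalar. The module $M\otimes V$ is again unitary. Let $\Pi_{j,k}$ be the projection onto the eigenspace $|H_j|=k+\hf$.

\begin{defi}
For $j\in[1,n-2]$, let $Y_j$ be the partial isometry in the polar decomposition of $Z_j:=\sum_{k\ge1}\Pi_{j,k-1}B_{j+1}\Pi_{j,k}$, and let $X_j$ be its adjoint. We call $\Btil_i$, $\Pi_{i,k}$, $X_j$, $Y_j$ the \emph{Kashiwara type operators}.
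\end{defi}

Let $\Ui_j$ be the subalgebra generated by $B_j,B_{j+1}$. The operator $Y_j$ is $Z_j$ times a polynomial in $Z_j^*Z_j$, so $X_j$ and $Y_j$ preserve every $\Ui_j$-submodule. By (Q2) for $n=3$, the irreducible $\Ui_j$-summands of $M$ are modules $W(l)$, $l\ge0$, on which $H_j$ has the simple eigenvalues $\pm\hf,\dots,\pm(l+\hf)$. In an orthonormal eigenbasis, $B_{j+1}$ is tridiagonal and Hermitian. Its entries next to the diagonal are nonzero by irreducibility. Hence $Y_j$ kills $\Pi_{j,0}M$ and maps $\Pi_{j,k}M$ isometrically into $\Pi_{j,k-1}M$ for $k\ge1$.

Fix one of the sets $\Sigma=\Sigma(\nu)$, and let $S:=\K\Sigma$ with $\Sigma$ orthonormal. Let $\gamma_{2i-1}$ multiply the basis vector $s$ by $s_i$. Let $\gamma_{2i}$ change the signs of $s_i$ and $s_{i+1}$, or of $s_m$ alone if $i=m$. Then $\gamma_1,\dots,\gamma_{n-1}$ are self-adjoint involutions with $\gamma_i\gamma_k=(-1)^{a_{ik}}\gamma_k\gamma_i$. They act irreducibly on $S$ and on $\ol S=\C\Sigma$, since the odd ones separate the basis vectors and the even ones permute them transitively. As $(2+[2])[\hf]^2=1$, the operators $B_i:=[\hf]\gamma_i$ make $S$ a unitary half-integral module.

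\begin{prop}\label{prop:limit}
The module $S\otimes V^{\otimes d}$ is half-integral. On its limit the following hold for $s\in\C\Sigma$ and every word $w$ of length $d$.
\begin{enumerate}
\item $H_i(s\otimes w)=(-1)^{\vphi_i(w)}\deg_i(w)\,\gamma_is\otimes w$.
\item If $\Ytil_jw=0$, then $Y_j(s\otimes w)=0$. Otherwise $Y_j(s\otimes w)=\pm\gamma_k\gamma_{j+1}s\otimes\Ytil_jw$, where $k\in\{j,j+1\}$ is the colour of the link $w\leadsto\Ytil_jw$ and the sign does not depend on $s$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $M$ be unitary and half-integral, and let $u\in M$ be a unit vector with $H_iu=\mu u$. For $x\ne i,i+1$, the vector $u\otimes v_x$ has $B_i$-eigenvalue $[\mu]$. On $u\otimes v_i$, $u\otimes v_{i+1}$ the operator $B_i$ has the matrix
$$
\begin{pmatrix}q^{-1}[\mu]&1\\1&q[\mu]\end{pmatrix},
$$
whose eigenvalues are $[\mu+1]$ and $[\mu-1]$. So $M\otimes V$ is half-integral. The leading term of $q[\mu]$ is $\pm q^{|\mu|}$ with $|\mu|>0$. After division by $q[\mu]$, the matrix is therefore congruent to $\operatorname{diag}(0,1)$ modulo $\mathfrak m$, and the eigenvalue $[\mu+\sgn\mu]$ becomes congruent to $1$. Hence, in the limit,
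\begin{equation}\label{eq:rec}
H_i(u\otimes x)=\begin{cases}(\mu+\sgn\mu)\,u\otimes x&\text{if }x=i+1,\\ (\mu-\sgn\mu)\,u\otimes x&\text{if }x=i,\\ \mu\,u\otimes x&\text{otherwise}.\end{cases}
\end{equation}
The numbers $\pm(-1)^{\vphi_i}(\vep_i+\hf)$ obey the same recursion. Indeed, appending $i+1$ raises $\vep_i$. Appending $i$ lowers $\vep_i$ if $\vep_i>0$, and raises $\vphi_i$ if $\vep_i=0$. Taking for $s$ an eigenvector of $\gamma_i$, we obtain (1) by induction on $d$.

(2) \emph{Step 1: the operator $\Omega:=|H_j|+|H_{j+1}|-1$ acts on $\ol{W(l)}$ by the scalar $l$.} This holds for $l=0$, as $W(0)$ is a summand of $S$. Assume it up to $l$, and let $V'$ be the span of $v_j,v_{j+1},v_{j+2}$. The eigenvalues of $B_j$ found above show that
$$
W(l)\otimes V'\simeq W(l+1)\oplus W(l)\oplus W(l-1),\qquad W(-1):=0.
$$
On $\ol{W(l)}$, the pair $(|H_j|-\hf,|H_{j+1}|-\hf)$ has the joint eigenvalues $(l-k,k)$, $k\in[0,l]$, each twice. By \eqref{eq:rec}, appending a letter changes $|H_i|-\hf$ in the way it changes $\vep_i$. So the eigenvalues of $\Omega$ on the limit of $W(l)\otimes V'$ are the values of $\vep_j+\vep_{j+1}$ on $C^+,C^0,C^-$, each taken twice. In particular, $l+1$ has multiplicity $2(l+2)=\dim W(l+1)$. It does not occur in $\ol{W(l)}$ or $\ol{W(l-1)}$, which completes the induction.

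\emph{Step 2: for each $j$-chain $C$ of words of length $d$, there is a $\Ui_j$-submodule $M_C\subset S\otimes V^{\otimes d}$ with limit $\C\Sigma\otimes\C C$.} For $d=0$ take $S$. Given $M_C$, the subspaces $M_C\otimes v_x$ for $x\notin[j,j+2]$ and $M_C\otimes V'$ are $\Ui_j$-submodules. By Step 1, the limits of the isotypic components of $M_C\otimes V'$ are the eigenspaces of $\Omega$. By (1), these eigenspaces correspond to $C^+,C^0,C^-$. In view of Proposition \ref{prop:chains}(2), this treats all chains of words of length $d+1$.

\emph{Step 3.} The operator $Y_j$ preserves $\ol{M_C}$, in which the eigenspaces of $|H_j|$ are the spaces $\C\Sigma\otimes w$, $w\in C$. So $Y_j$ kills $\C\Sigma\otimes w$ if $\vep_j(w)=0$. Otherwise $Y_j(s\otimes w)=g(s)\otimes\Ytil_jw$ for a unitary operator $g$ on $\C\Sigma$.

By (1), $\Gamma_i$ acts on the limit as $\gamma_i\otimes(-1)^{\vphi_i-\vep_i}$. Along an arrow of colour $k$, the number $\vphi_i-\vep_i$ changes by $\pm a_{ik}$. The projections $\Pi_{j,\bullet}$ are polynomials in $B_j^2$, so \eqref{eq:gamma} gives $\Gamma_iY_j=(-1)^{a_{i,j+1}}Y_j\Gamma_i$. Therefore $\gamma_ig=(-1)^{a_{ik}+a_{i,j+1}}g\gamma_i$ for all $i$. By Schur's lemma, $g$ is a multiple of $\gamma_k\gamma_{j+1}$. The factor is $\pm1$, because all matrices involved are real.
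\end{proof}

\subsection{Crystal bases of the irreducible modules}
\begin{theo}\label{thm:basis}
Let $\nu$ be a half-integer dominant weight with partition $\rho$, and let $\Sigma=\Sigma(\nu)$. Then $S\otimes V_q^{\gl}(\rho)$ has a submodule isomorphic to $V_q(\nu)$ whose limit is
$$
L:=\C\Sigma\otimes\C\,\ST_n(\rho).
$$
The space $L$ is irreducible under the Kashiwara type operators.
\end{theo}

\begin{proof}
By Propositions \ref{prop:P} and \ref{prop:limit}, $L$ is stable under these operators, and $s\otimes T$ has weight $\wt(s,T)$. So $L$ has character $\ch V(\nu)$ by Theorem \ref{thm:char}.

The number of $T\in\ST_n(\rho)$ with $\vep_{2i-1}(T)=\rho_i$ for all $i$ is the coefficient of $\prod_iy_i^{\rho_i+1/2}$ in $\ch\Vh_n(\rho)$, which is $1$. Hence $\C\Sigma\otimes T_\rho$ is a joint eigenspace of $|H_1|,|H_3|,\dots,|H_{2m-1}|$ in $L$. It is irreducible under the $\Btil_i$, which act on it by $\pm\gamma_i$. It generates $L$ by Theorem \ref{thm:conn} and Proposition \ref{prop:limit}(2). If $L'\subset L$ is stable, then so is its orthogonal complement, and $\C\Sigma\otimes T_\rho$ lies in one of the two. Therefore $L$ is irreducible.

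Write $\|\xi\|:=\sum_i|\xi_i|$. By convexity, every weight $\xi$ of an irreducible module $V(\nu')$ satisfies $\|\xi\|\le\|\nu'\|$. By Corollary \ref{cor:tri} and Theorem \ref{thm:char}, all weights in the orthogonal complement of $L$ therefore satisfy $\|\xi\|<\|\nu\|$. In particular, $\nu$ has multiplicity one in $S\otimes V_q^{\gl}(\rho)$.

Let $M\simeq V_q(\nu')$ be the irreducible summand containing this weight. Then $\ol M$ is stable and meets $L$ nontrivially, so it contains $L$. Since $\|\nu'\|\ge\|\nu\|$, the weight $\nu'$ occurs in $L$. Thus $\nu$ is a weight of $V(\nu')$ and $\nu'$ is a weight of $V(\nu)$, so $\nu'=\nu$. Finally, $\dim M=\dim V(\nu)=\dim L$ gives $\ol M=L$.
\end{proof}

Together with Proposition \ref{prop:limit}, this proves Theorem \ref{main}(3).

\begin{rem}\label{rem:nogo}
The operators $\Btil_i$ and $|H_i|$ correspond to the structure maps $\Btil_i$ and $\deg_i$ of \cite{W23b}. By Proposition \ref{prop:limit}(1), they preserve $\C\Sigma\otimes T$ for every single $T$. With these operators alone, connectedness would thus fail whenever $\rho\ne\emptyset$.
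\end{rem}

\begin{cor}\label{cor:lift}
Let $M$ be a unitary half-integral module. Every subspace of $\ol M$ stable under the Kashiwara type operators is the limit of a submodule.
\end{cor}

\begin{proof}
Write $M$ as an orthogonal sum $\bigoplus_\nu V_q(\nu)\otimes\K^{k_\nu}$. The limits $\ol{V_q(\nu)}$ are irreducible and have distinct characters. So a stable subspace has the form $\bigoplus_\nu\ol{V_q(\nu)}\otimes J_\nu$ with $J_\nu\subset\C^{k_\nu}$. It is the limit of $\bigoplus_\nu V_q(\nu)\otimes\K J_\nu$.
\end{proof}

We turn to the nonclassical modules. To make their eigenvalues real, apply the automorphism $q^a\mapsto e^{\pi\sqrt{-1}a}q^a$ of $\K$, which preserves $\A$. It turns $\Ui$ into the algebra $\Ui_-$ whose generators $B_i'$ satisfy \eqref{eq:serre} with $-[2]$ replaced by $+[2]$. It turns the nonclassical eigenvalues in (Q2) into the numbers $[\mu]$, $\mu\in\hf+\Z$. On a unitary nonclassical $\Ui_-$-module we define $H_i',X_j',Y_j'$ by the same formulas as before.

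\begin{theo}\label{thm:nonclassical}
Every nonclassical irreducible $\Ui_-$-module $N$ admits a unitary structure. There are $\rho\in\Par_m$ and an orthogonal decomposition into lines $\ol N=\bigoplus_{T\in\ST_n(\rho)}L_T$ such that $|H_i'|=\deg_i(T)$ on $L_T$ and
$$
X_j'L_T=L_{\Xtil_jT},\qquad Y_j'L_T=L_{\Ytil_jT},\qquad\text{where }L_0:=0.
$$
\end{theo}

\begin{proof}
The operators $B_i:=\gamma_i\otimes B_i'$ satisfy \eqref{eq:serre} and make $S\otimes N$ a half-integral $\Ui$-module. We have $\Gamma_i=f(B_i)$ for an odd function $f$ with values $\pm1$, so $\Gamma_i=\gamma_i\otimes f(B_i')$. By \eqref{eq:gamma}, $f(B_i')$ commutes with every $B_k'$. Hence it is a scalar, and $\Gamma_i=\pm\gamma_i\otimes1$. The image of $\Ui$ thus contains all $\gamma_i\otimes1$ and $1\otimes B_i'$. So $S\otimes N$ is irreducible, and is isomorphic to some $V_q(\nu)$ with $\nu$ half-integer. Let $\rho$ be the partition of $\nu$.

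Transport the form of Theorem \ref{thm:basis} to $S\otimes N$. The operators $\gamma_i\otimes1=\pm\Gamma_i$ are self-adjoint. By Schur's lemma, the form is the product of the form on $S$ and a form on $N$. The $B_i'$ are self-adjoint, since $1\otimes B_i'=\pm\Gamma_iB_i$. The definitions now give $|H_i|=1\otimes|H_i'|$ and $Y_j=\gamma_{j+1}\otimes Y_j'$.

By Theorem \ref{thm:basis}, $\ol S\otimes\ol N$ is the orthogonal sum of the spaces $\C\Sigma(\nu)\otimes T$. Each of them is irreducible under the $\Gamma_i=\pm\gamma_i\otimes1$, so it equals $\ol S\otimes L_T$ for a line $L_T$. The assertions follow from Proposition \ref{prop:limit}.
\end{proof}

This finishes the proof of Theorem \ref{main}.

\section{Robinson--Schensted type correspondence}\label{sec:RS}
We now decompose several crystals and the corresponding modules. No stability condition on the partitions is needed.

\subsection{Tensor product rule}
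\begin{theo}\label{thm:LR}
Let $\nu$ be a half-integer dominant weight with partition $\rho$, and let $\lm\in\Par_n$. Let $N^\sigma_{\rho\lm}$ be the number of singular elements of type $\sigma$ in $\ST_n(\rho)\otimes\SST_n(\lm)$. Then
\begin{align*}
\ST_n(\rho)\otimes\SST_n(\lm)&\simeq\bigsqcup_{\sigma\in\Par_m}\ST_n(\sigma)^{\sqcup N^\sigma_{\rho\lm}},\\
V(\nu)\otimes V^{\gl}(\lm)&\simeq\bigoplus_{\sigma\in\Par_m}V(\nu_\sigma)^{\oplus N^\sigma_{\rho\lm}}.
\end{align*}
Here $\nu_\sigma$ is the half-integer dominant weight with partition $\sigma$ whose last coordinate, for even $n$, has sign $(-1)^{|\rho|+|\lm|-|\sigma|}\sgn\nu_m$.
\end{theo}

\begin{proof}
The first isomorphism follows from Corollary \ref{cor:tensor} and Theorem \ref{thm:conn}. Consider the identity
$$
\ch_{\AI}(\clC\otimes\SST_n(\lm))=\ch_{\AI}\clC\cdot\ch_{\so}\SST_n(\lm).
$$
It holds for $\gl$-crystals $\clC$ by Lemma \ref{lem:char}. Both sides are additive in $\clC$ and invariant under isomorphism. By Corollary \ref{cor:tri} and induction on $|\rho|$, it holds for $\clC=\ST_n(\rho)$. Theorem \ref{thm:char} then gives $\Vh_n(\rho)\otimes V^{\gl}(\lm)\simeq\bigoplus_\sigma\Vh_n(\sigma)^{\oplus N^\sigma_{\rho\lm}}$. For even $n$, we separate the two halves by the coordinate sums of the weights modulo $2$, as in the proof of that theorem.
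\end{proof}

By Corollary \ref{cor:lift}, each component $\clC$ of this crystal gives the limit $\C\Sigma(\nu)\otimes\C\clC$ of a submodule of $V_q(\nu)\otimes V_q^{\gl}(\lm)$.

\subsection{Insertion scheme}
For $\rho,\sigma\in\Par_m$, write $\rho\to\sigma$ if the two partitions differ by one box, or if $\sigma=\rho$ and $\ell(\rho)<n/2$. Let $\mathrm{OT}_n(\rho)$ be the set of sequences $\emptyset=\rho^0\to\rho^1\to\dots\to\rho^d=\rho$, where $d\ge0$ is arbitrary. For a word $w=w_1\cdots w_d$, put $T^0:=\emptyset$ and $T^k:=\Ps(T^{k-1}\leftarrow w_k)$, where $\leftarrow$ is row insertion. Let $\rho^k$ be the shape of $T^k$.

\begin{theo}
The map $w\mapsto(T^d,(\rho^0,\dots,\rho^d))$ is an isomorphism of spin $\AI$-crystals
$$
\clW\simeq\bigsqcup_{\rho\in\Par_m}\ST_n(\rho)\times\mathrm{OT}_n(\rho).
$$
\end{theo}

\begin{proof}
For half-integer $\nu$, the module $V(\nu)\otimes\C^n$ is the multiplicity-free sum of the $V(\nu')$, where $\nu'$ is dominant and differs from $\nu$ by $\pm1$ in one coordinate, together with $V(\nu)$ if $n$ is odd. By Theorem \ref{thm:LR}, $N^\sigma_{\rho,(1)}$ is therefore $1$ if $\rho\to\sigma$ and $0$ otherwise. By Proposition \ref{prop:P}, the map $T\otimes x\mapsto\Ps(T\leftarrow x)$ is then an isomorphism from $\ST_n(\rho)\otimes\SST_n(1)$ onto $\bigsqcup_{\rho\to\sigma}\ST_n(\sigma)$. Now use Corollary \ref{cor:tensor} and induction on $d$.
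\end{proof}

\subsection{Branching rule}
Let $n=n_1+\dots+n_t$ with $n_a\ge1$, and put $h:=m-\sum_a\lfloor n_a/2\rfloor$. Cut $[1,n]$ into consecutive blocks of sizes $n_a$. For a tableau $T$, let $T^{(a)}$ be the subword of its column word formed by the letters of block $a$, shifted to the alphabet $[1,n_a]$.

\begin{theo}
As a module over $\so_{n_1}\oplus\dots\oplus\so_{n_t}$,
$$
\Vh_n(\rho)\simeq\bigoplus_T\bigl(\Vh_{n_1}(\sigma^1)\boxtimes\dots\boxtimes\Vh_{n_t}(\sigma^t)\bigr)^{\oplus2^h}.
$$
The sum is over those $T\in\ST_n(\rho)$ for which every $T^{(a)}$ is singular, and $\sigma^a$ denotes the type of $T^{(a)}$.
\end{theo}

\begin{proof}
Let $J\subset[1,n-1]$ consist of the first, third, fifth, \dots\ letters of each block, omitting the last letter of a block. For a finite subcrystal $\clC$ of a $\gl$-crystal, put
$$
\chi(\clC):=2^h\sum_{b\in\clC}\prod_{i\in J}\bigl(x_i^{\deg_i(b)}+x_i^{-\deg_i(b)}\bigr).
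$$
The $x_i$ are coordinates on a maximal torus for the subalgebra. On this torus $D(\mathbf y)$ restricts to $2^h\prod_{i\in J}(x_i^{1/2}+x_i^{-1/2})$. The proof of Lemma \ref{lem:char}, applied to the colours in $J$, shows that $\chi(\clC)$ is the restriction of the $\so_n$-character $\ch_{\AI}\clC$ whenever $\clC$ is a $\gl$-crystal. By Corollary \ref{cor:tri} and induction on $|\rho|$, the same is true for $\clC=\ST_n(\rho)$.

Now keep only the $j$-links for which $[j,j+2]$ lies in one block. The crystal $\SST_n(\rho)$ is a disjoint union of products of $\gl_{n_a}$-crystals. By Theorem \ref{thm:conn}, its components for the retained links are products $\prod_a\ST_{n_a}(\sigma^a)$, and each contains exactly one tableau all of whose subwords $T^{(a)}$ are singular. The set $\ST_n(\rho)$ is a union of such components. Computing $\chi$ on each of them by Theorem \ref{thm:char} gives the result.
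\end{proof}

\end{document}
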